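\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}[1]{{\mathbb P}^{#1}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Symbolic powers of star configurations]
{Symbolic powers of star configurations, one hyperplane at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A star configuration is the union of the $c$-fold intersections of a set of
properly meeting hyperplanes in projective space. Geramita, Harbourne and
Migliore showed that the symbolic powers of its ideal define arithmetically
Cohen-Macaulay schemes and are generated by products of the equations of the
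hyperplanes. We prove both assertions by one short induction, whose only
homological ingredient is the depth lemma. The proof needs neither the theorem
of Minh--Trung and Varbaro nor a reduction to monomial ideals. As an
application, we show that the same induction handles matroid configurations of
hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

Given $s$ hyperplanes in $\pr n$ which meet properly, the points lying on at
least $c$ of them form a \emph{star configuration} of codimension $c$. These
configurations are basic examples in work on fat points and on containments
between symbolic and ordinary powers; see for instance \cite{BH, CHT, GHM}.
Geramita, Harbourne and Migliore \cite[Theorem 3.1]{GHM} proved that each
symbolic power of the ideal of a star configuration defines an arithmetically
Cohen-Macaulay (ACM) scheme, and has a generating set made up of monomials in
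the equations of the hyperplanes.

Their proof has two stages. For the coordinate hyperplanes of $\pr{s-1}$ it
quotes the theorem of Minh and Trung \cite{MT} and Varbaro \cite{V} on
symbolic powers of Stanley-Reisner ideals of matroids, which was obtained from
Takayama's local cohomology formula and linear programming in \cite{MT}, and
from blowup algebras in \cite{V}. It then descends to $\pr n$ by hyperplane
sections. There are now other ways to carry out the first stage. Lyle and
Mantero \cite{LM} gave an elementary proof of the matroid theorem using
polarization, Alexander duality and vertex decomposability. The monomial ideals
in question are also known to be clean \cite{BS, RA} and, for star
configurations, to have linear quotients and explicit Betti numbers
\cite{B+, M}. An argument for monomial ideals must still be followed by the
second stage, which is developed in general in \cite{GHMN}.

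In this note a single induction replaces both stages (see Theorem \ref{main}
and Proposition \ref{weighted}). We give each hyperplane a weight, lower the
multiplicity of each component by the weights of the hyperplanes containing it,
and restrict to a hyperplane of least weight. The two assertions of the theorem
then support each other: generation by monomials in codimension $c-1$
identifies the restricted ideal, and one exact sequence yields both assertions
in codimension $c$. No simplicial complexes, resolutions, degree counts or
additional variables are involved. The argument also covers unequal
multiplicities (see Corollary \ref{mixed}), as well as matroids and
hypersurfaces (see Theorem \ref{matroid}), so it reproves the implication of
\cite{MT, V} that was quoted in \cite{GHM}.

The closest earlier work is that of Mantero and Nguyen \cite[Section 4]{MN}.
They study the ideals $I^{(m)}:N$, where $I$ is the monomial ideal of a matroid
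and $N$ is a squarefree monomial. They use the exact sequence \eqref{ses}
below, and in their liaison theorem they induct on the sum of the
multiplicities, dividing by a variable not in $N$; this amounts to our rule of
least weight. However, they take the Cohen-Macaulay property of $I^{(m)}$ from
\cite{MT, V} and deduce it for the colon ideals. What we add is that the
deduction can be run in the opposite direction, starting from the unit ideal,
and that carrying the generators along makes it work directly for linearly
dependent forms. Taking successive residuals with respect to hyperplanes is a
classical technique, applied to fat points in \cite{CHT}. For $c=2$ our chain
of ideals is the one built by basic double links in \cite[Corollary 3.7]{GHM},
following \cite{MiN}.

\section{Preliminaries}

Let $k$ be any field. Until Section \ref{matsec}, $R$ is a standard graded
polynomial ring over $k$ and $L_1,\dots,L_s\in R$ are linear forms. Put
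$[s]=\{1,\dots,s\}$. For $A\subseteq[s]$, $a\in\ZZ^s$ and $u\in\NN^s$ (where
$0\in\NN$) we write
\[
P_A=(L_j: j\in A),\qquad a(A)=\sum_{j\in A}a_j,\qquad
L^u=L_1^{u_1}\cdots L_s^{u_s},
\]
and we call $L^u$ a \emph{monomial in the $L_j$}. By convention
$P_\emptyset=(0)$, and $P^t=R$ for every ideal $P$ when $t\leq0$.

\begin{defn}
Let $R=k[x_0,\dots,x_n]$. The hyperplanes of $\pr n$ defined by
$L_1,\dots,L_s$ \emph{meet properly} if any $n+1$ or fewer of the $L_j$ are
linearly independent. In that case, for $1\leq c\leq\min(s,n)$, their
\emph{star configuration} $V_c$ is the subscheme with ideal
$I_{V_c}=\bigcap_{|A|=c}P_A$. The \emph{symbolic powers} of this ideal are the
saturated ideals
\[
I_{V_c}^{(m)}=\bigcap_{|A|=c}P_A^m,\qquad m\geq1.
\]
\end{defn}

The only consequence of meeting properly that we need is the following.
\begin{equation}\tag{$*_c$}
\text{Any $c+1$ or fewer of the forms $L_1,\dots,L_s$ are linearly independent.}
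\end{equation}

\begin{lem}\label{colon}
Assume $(*_c)$, and let $|A|=c$, $t\in\ZZ$ and $u\in\NN^s$. Then
$P_A^t:L^u=P_A^{t-u(A)}$. In particular, $L^u\in P_A^t$ if and only if
$u(A)\geq t$.
\end{lem}

\begin{proof}
It suffices to divide by one form $L_j$ at a time. By $(*_c)$ we can choose
coordinates in which the forms indexed by $A\cup\{j\}$ are distinct variables.
Then $P_A^t$ is spanned by the monomials of degree at least $t$ in the
variables indexed by $A$. Hence $P_A^t:L_j$ is $P_A^{t-1}$ if $j\in A$, and is
$P_A^t$ otherwise.
\end{proof}

A subscheme with saturated ideal $I$ is \emph{ACM} if $\depth R/I=\dim R/I$.
Here depth is taken at the irrelevant ideal, and the zero module has depth
$\infty$. A finitely generated graded module over a graded quotient of $R$ has
the same depth over either ring. We recall the depth lemma
\cite[Proposition 1.2.9]{BrH}.

\begin{lem}\label{depth}
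If $0\to M'\to M\to M''\to0$ is an exact sequence of finitely generated graded
modules, then $\depth M\geq\min(\depth M',\depth M'')$.
\end{lem}

\section{Generators and the ACM property of symbolic powers}

Our goal is the following statement, which is \cite[Theorem 3.1]{GHM}.

\begin{thm}\label{main}
Let $L_1,\dots,L_s$ define hyperplanes of $\pr n$ which meet properly, and let
$1\leq c\leq\min(s,n)$. For every $m\geq1$, the ideal $I_{V_c}^{(m)}$ defines
an ACM subscheme and is generated by monomials in the $L_j$.
\end{thm}

Since $\dim R/I_{V_c}^{(m)}=\dim R-c$, the theorem is the case $a=0$ of the
next proposition.

\begin{prop}\label{weighted}
Let $0\leq c\leq s$ and assume $(*_c)$. For any $m\in\ZZ$ and $a\in\ZZ^s$, the
ideal
\[
J=\bigcap_{A\subseteq[s],\ |A|=c}P_A^{\,m-a(A)}
\]
is generated by monomials in the $L_j$, and $\depth R/J\geq\dim R-c$.
\end{prop}

\begin{proof}
We use induction on $c$ (for all polynomial rings at once) and, for fixed $c$,
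on the sum $\sigma$ of those exponents $m-a(A)$ which are positive. If $c=0$ or
$\sigma=0$, then $J$ is $(0)$ or $R$, and both assertions hold. So let
$c,\sigma>0$, and renumber the forms so that $a_s$ is the smallest entry of
$a$. From a $c$-set $A$ we may remove $s$ if $s\in A$, and any element
otherwise. This shows that
\begin{equation}\label{swap}
\text{each $A$ contains a $(c-1)$-set $B\subseteq[s-1]$ with }
a(B\cup\{s\})\leq a(A).
\end{equation}

\emph{The residual.} By Lemma \ref{colon}, $J:L_s$ is the ideal obtained from
$J$ by increasing $a_s$ by $1$. This lowers $\sigma$, because by \eqref{swap}
some $c$-set containing $s$ has a positive exponent. So the proposition holds
for $J:L_s$.

\emph{The restriction.} Let bars denote images in the polynomial ring
$\bar R=R/(L_s)$. The forms $\bar L_1,\dots,\bar L_{s-1}$ satisfy $(*_{c-1})$,
so the proposition holds for
\[
K=\bigcap_{B\subseteq[s-1],\ |B|=c-1}\bar P_B^{\,(m-a_s)-a(B)}
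\ \subseteq\ \bar R .
\]
We claim that $\bar J=K$. Since $P_{B\cup\{s\}}$ has image $\bar P_B$, we have
$\bar J\subseteq K$. Conversely, $K$ is generated by monomials $\bar L^u$ with
$u_s=0$. Given such a generator and a $c$-set $A$, choose $B$ as in
\eqref{swap}. Lemma \ref{colon}, applied in $\bar R$, gives the middle
inequality in
\[
u(A)\ \geq\ u(B)\ \geq\ m-a_s-a(B)\ \geq\ m-a(A).
\]
As $A$ was arbitrary, $L^u\in J$. This proves the claim.

\emph{Conclusion.} The surjection $J\to K$ has kernel
$J\cap(L_s)=L_s\cdot(J:L_s)$. So $J$ is generated by the monomials $L^u$ just
found, together with $L_s$ times the monomial generators of $J:L_s$. The claim
also gives an exact sequence
\begin{equation}\label{ses}
0\longrightarrow \bigl(R/(J:L_s)\bigr)(-1)\xrightarrow{\ \cdot L_s\ } R/J
\longrightarrow \bar R/K\longrightarrow0 .
\end{equation}
Both outer terms have depth at least $\dim R-c=\dim\bar R-(c-1)$. By Lemma
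\ref{depth}, so does $R/J$.
\end{proof}

This completes the proof of Theorem \ref{main}. Unwinding the induction
produces generators and Hilbert functions, as we now illustrate.

\begin{example}
Take $s=4$, $c=2$ and $m=2$. Starting from $a=0$, we divide at each step by a
form of least weight.
\[
\begin{array}{c|c|c|c}
a & \text{form} & \text{lifted generator of }K &
\text{resulting generator of }I_{V_2}^{(2)}\\ \hline
(0,0,0,0) & L_4 & L_1^2L_2^2L_3^2 & (L_1L_2L_3)^2\\
(0,0,0,1) & L_3 & L_1^2L_2^2L_4   & (L_1L_2L_4)^2\\
(0,0,1,1) & L_2 & L_1^2L_3L_4     & (L_1L_3L_4)^2\\
(0,1,1,1) & L_1 & L_2L_3L_4       & (L_2L_3L_4)^2
\end{array}
\]
The last column is $L^a$ times the third. At $a=(1,1,1,1)$ we reach the unit
ideal, which contributes the remaining generator $L_1L_2L_3L_4$. By
\eqref{ses}, the $h$-vector of $R/I_{V_2}^{(2)}$ is the sum of those of
hypersurfaces of degrees $6,5,4,3$, shifted by $0,1,2,3$. It is therefore
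$(1,2,3,4,4,4)$. These answers agree with \cite[Theorems 3.2 and 3.6]{GHM}.
\end{example}

\begin{rem}
The hyperplane cannot be chosen arbitrarily. Let $L_1,L_2,L_3$ be the variables
$x,y,z$, and take $c=2$, $m=3$ and $a=(0,0,2)$, so that
$J=(x,y)^3\cap(x,z)\cap(y,z)$. Modulo $z$, the form of largest weight, we get
$\bar J=(x^2y,xy^2)$. This ideal has an embedded component and is strictly
smaller than $K=(xy)$.
\end{rem}

\section{Unequal multiplicities and matroid configurations}\label{matsec}

We end with two applications of the method; neither is needed for Theorem
\ref{main}. The first extends \cite[Corollary 3.7]{GHM} from codimension two to
every codimension. For related results on monomial ideals with unequal
exponents, see \cite[Chapter 4]{V2} and \cite{MN}.

\begin{cor}\label{mixed}
In the setting of Theorem \ref{main}, let $T\subseteq[s]$. Then the ideal
$\bigcap_{|A|=c}P_A^{\,m+|A\cap T|}$ defines an ACM subscheme.
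\end{cor}

\begin{proof}
Apply Proposition \ref{weighted} with $a_j=-1$ for $j\in T$ and $a_j=0$
otherwise.
\end{proof}

For the second, note that the proof of Proposition \ref{weighted} rests on
Lemma \ref{colon} and on the exchange property \eqref{swap}. The former holds
for regular sequences and the latter for matroids.

\begin{thm}\label{matroid}
Let $R$ be a Cohen-Macaulay standard graded $k$-algebra and let $\mathcal M$ be
a matroid of rank $c$ on $[s]$. Let $f_1,\dots,f_s\in R$ be homogeneous of
positive degree, and assume that any $c+1$ or fewer of them form a regular
sequence. Put $P_A=(f_j:j\in A)$. For any $m\in\ZZ$ and $a\in\ZZ^s$, the ideal
\[
J=\bigcap_{A\text{ a basis of }\mathcal M}P_A^{\,m-a(A)}
\]
is generated by monomials in the $f_j$, and $R/J$ is either zero or
Cohen-Macaulay of dimension $\dim R-c$.
\end{thm}

\begin{proof}
We first check Lemma \ref{colon} for the $f_j$. Since $P_A$ is generated by a
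regular sequence, its associated graded ring is the polynomial ring
$(R/P_A)[X_j:j\in A]$ \cite[Theorem 1.1.8]{BrH}. The initial form of $f_j$ is
$X_j$ if $j\in A$, and is a nonzerodivisor of $R/P_A$ if $j\notin A$. In both
cases it is a nonzerodivisor on the associated graded ring. So multiplication
by $f_j$ raises the $P_A$-adic order by exactly $1$ in the first case and
preserves it in the second, as required.

Now follow the proof of Proposition \ref{weighted}, with $A$ ranging over the
bases of $\mathcal M$. The case $c=0$ holds because $R$ is Cohen-Macaulay. For
$c>0$, renumber so that $s$ belongs to some basis and has least weight among
the elements that do. Let $B$ range over the subsets of $[s-1]$ for which
$B\cup\{s\}$ is a basis. These are the bases of the contraction
$\mathcal M/s$, a matroid of rank $c-1$. Given a basis $A$, extend $\{s\}$ to a
basis $B\cup\{s\}$ contained in $A\cup\{s\}$. Then $B=A\setminus\{j\}$ for some
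$j\in A$, and $a_s\leq a_j$, so \eqref{swap} holds. The ring $\bar R=R/(f_s)$
is Cohen-Macaulay of dimension $\dim R-1$, and any $c$ or fewer of
$\bar f_1,\dots,\bar f_{s-1}$ form a regular sequence in it, so the inductive
hypothesis applies to $K$.

The three steps of that proof now apply unchanged. They show that $J$ is
generated by monomials in the $f_j$ and that $\depth R/J\geq\dim R-c$. If
$J\neq R$, then $\dim R/J=\dim R-c$, because every $R/P_A$ has this dimension.
\end{proof}

For a polynomial ring $R$ and $a=0$, Theorem \ref{matroid} gives the
Cohen-Macaulay property and the generation by monomials proved in
\cite[Theorem 3.6]{GHMN}. If moreover the $f_j$ are the variables and $m\geq1$,
then $J$ is the $m$th symbolic power of the Stanley-Reisner ideal of the dual
of $\mathcal M$. We thus recover the result of \cite{MT, V} that all such
symbolic powers are Cohen-Macaulay.

\end{document}
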